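\documentclass{ws-procs9x6}
\usepackage{slashed}
\begin{document}

\title{COMPETING SCALAR AND VECTOR QUARK CONDENSATES:\\ THE EXACT PHASE DIAGRAM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heavy quarks with scalar and vector attraction have an electroweak-breaking
vacuum and a rival state which breaks Lorentz symmetry. Their competition has
so far been studied numerically. We evaluate the large-$N$ effective potential
in closed form and determine its global minimum for all couplings and chemical
potentials. We prove that the critical chemical potential is unique and that
there are at most two first-order transitions. We give the exact criterion for
the order of symmetry restoration, and the exact coupling beyond which Lorentz
symmetry breaks with no chemical potential at all. A strongly enhanced vector
field always excludes the scalar condensate and always reaches the cutoff. The
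light Goldstone gauge boson expected in this phase is a ghost or a tachyon.
\end{abstract}

\bodymatter

\section{Heavy-quark condensates and competing vacua}

A strongly interacting heavy quark $t'$ can condense in the scalar channel and
supply a composite Higgs field. It can also condense in the vector channel, as
in Bjorken's work,\cite{BJ} and select a rest frame. Xiong\cite{X} proposed that
the two vacua compete at the TeV scale, and that the second carries a light
Goldstone gauge boson.

The evidence comes from Langfeld, Reinhardt, and Rho (LRR).\cite{LRR} They
plotted the effective potential at one choice of couplings, and saw the global
minimum switch between $\mu=0$ and a chemical potential of one fifth of the
quark mass. Langfeld and Rho\cite{LR} added diquarks and searched for minima by
Monte Carlo methods. Jenkins\cite{J} studied related gap equations graphically.
Without vector attraction, and with a cutoff on the vacuum term only, the order
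of the transition has been worked out in Refs.\ \refcite{EKVV} and \refcite{Z}.
To our knowledge the global minimum of the scalar--vector potential has not been
determined for general couplings. We determine it here and then examine the
vector boson.

The model of Refs.\ \refcite{X} and \refcite{LRR} has $N$ colors and the
interaction
\begin{equation}\label{Lint}
\mathcal L_{\rm int}=\frac{(\bar t't')^2}{2Nm_s^2}
+\frac{(\bar t'\gamma^\mu t')^2}{2Nm_v^2}.
\end{equation}
We set the current mass to zero, so that $\langle\bar t't'\rangle$ is an order
parameter. At leading order in $1/N$, with constant auxiliary fields $\sigma$
and $A_\mu$ and a sharp $O(4)$ cutoff $\Lambda$, the potential is
\begin{align}\label{U}
\frac UN={}&\frac{m_s^2}{2}\sigma^2+\frac{m_v^2}{2}\big[(A_0-\mu)^2+A_i^2\big]
\nonumber\\
&-\frac1{8\pi^3}\int_{-1}^1\!dt\sqrt{1-t^2}\int_0^{\Lambda^2}\!du\,u
\ln\big[(u+\sigma^2-A^2)^2+4ut^2A^2\big],
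\end{align}
where $A^2=A_0^2+A_i^2$. This is Eq.\ (18) of Ref.\ \refcite{LRR}; the square
inside the logarithm is missing in Ref.\ \refcite{X}. For $\mu\ge0$ we may take
$A_i=0$ and $A_0=A\ge0$. We use units $\Lambda=1$ and write
\[
s=\sigma^2,\qquad a=A^2,\qquad \alpha=8\pi^2m_s^2,\qquad \beta=8\pi^2m_v^2,
\]
\begin{equation}\label{V}
V=\frac{8\pi^2U}{N}=\frac\alpha2s+\frac\beta2(A-\mu)^2-G(s,a).
\end{equation}
Small $\alpha$ or $\beta$ means strong attraction. The vector condensate is
proportional to $\nu=\beta(A-\mu)$. Xiong takes $\alpha=1/\pi$, and LRR take
$\alpha=\beta=1/\pi$.

\section{The effective potential in closed form}

Write $G=\int_0^1ug\,du$ and $w=u+s-a$, so that
\[
g=\frac2\pi\int_{-1}^1dt\sqrt{1-t^2}\,\ln\big|w+2i\sqrt{au}\,t\big| .
\]
Let $X$ be the root of $X^2-wX-au=0$ with the larger modulus. It has the sign
of $w$, and $\rho=i\sqrt{au}/X$ obeys $|\rho|\le1$. For $t=\cos\theta$,
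\[
w+2i\sqrt{au}\,t=X(1+\rho e^{i\theta})(1+\rho e^{-i\theta}).
\]
Only the zeroth and second harmonics of the logarithm survive the average:
\begin{equation}\label{g}
g=\ln|X|-\frac{au}{2X^2}=\ln|X|+\frac wX+\frac{au}{2X^2}-1 .
\end{equation}
The last form is stationary in $X$, and $g$ is continuous at $w=0$. With
$z=u/X$, and subscripts for derivatives, it follows that
\begin{equation}\label{z}
G_s=\int_0^1z\,du,\qquad G_a=\int_0^1\Big(\frac{z^2}2-z\Big)du,\qquad
u=\frac{sz}{1-z}-az,
\end{equation}
and $z^2\le u/a$. In particular $G$ is continuously differentiable.

If $a\ge1+s$, then $z<0$ for $0<u<1$, and so $G_s<0$. We call this region
saturated. Outside it, define $y>0$, $v\ge0$ and $\ell$ by
\[
ay^2+(1+s-a)y=1,\qquad v^2=\max\Big(0,1-\frac sa\Big),\qquad
\ell=\ln\frac{1+v}{1-v}.
\]
Then $v\le y\le1$, $ay^2<1$ and $s=(1-y)(a+1/y)$. Both $y$ and $v$ decrease with
$s$, and $y$ increases with $a$. As $u$ runs from 0 to 1, $z$ falls from 0 to
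$-v$, jumps to $+v$, and rises to $y$. Integrating Eq.\ \eqref{z} by parts in
$z$ gives
\begin{align}
G_s&=(1+s)y+s\ln(1-y)+\tfrac12ay^2+s\ell-2av,\label{Gs}\\
G_a&=-\tfrac12y-\tfrac16ay^3+\tfrac43av^3,\label{Ga}\\
G_{ss}&=y+\ln(1-y)+\ell,\qquad G_{sa}=\tfrac12y^2-2v,\label{Gss}\\
G_{aa}&=-\tfrac12y^2+\tfrac13y^3+2v-\tfrac23v^3 .\label{Gaa}
\end{align}
Rescaling $u$, $s$ and $a$ by a factor $\lambda$ adds $\ln\lambda$ to $g$.
Hence
\begin{equation}\label{G}
2G=g|_{u=1}+sG_s+aG_a-\tfrac12,\qquad g|_{u=1}=-\ln y-\tfrac12ay^2 .
\end{equation}
This is the closed form. On the line $s=0$, Eq.\ \eqref{g} gives
\begin{equation}\label{F0}
F_0(A)\equiv-G(0,A^2)=
\begin{cases}
\frac14+\frac12A^2-\frac7{12}A^4,&A\le1,\\[2pt]
-\ln A+1/(6A^2),&A\ge1,
\end{cases}
\end{equation}
and $G_s(0,a)=1-3a/2$ for $a\le1$. Since $G$ grows only logarithmically, $V$
always has a global minimum.

\section{Dynamical Lorentz symmetry breaking at all couplings}

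Which state wins, and at what chemical potential? Three phases occur:
\[
\textrm{I}:\ \sigma\ne0,\qquad
\textrm{S}:\ \sigma=0,\ A<1,\qquad
\textrm{II}:\ \sigma=0,\ A\ge1 .
\]
Phase S is a symmetric Fermi sea below the cutoff, and Phase II is the state
found by LRR. Step 2 below shows that Phase I is absent for $\alpha\ge2$, so we
take $0<\alpha<2$.

The answer involves a few thresholds. Define
\[
R(s,a)=G(s,a)-G(0,a),\qquad M(a)=\sup_{s>0}\frac{R(s,a)}{s},
\]
\[
\alpha_1=2M(1),\qquad a_t=\frac1{4e-1},\qquad \alpha_t=2-3a_t\approx1.696 .
\]
We shall see that $M(a_\chi)=\alpha/2$ has one solution $a_\chi=A_\chi^2$, equal
to $(2-\alpha)/3$ when $\alpha\ge\alpha_t$. Let $s_0$ solve the vacuum gap
equation $\alpha/2=1-s_0\ln(1+1/s_0)$, and define $a_*$ and $\beta_*$ by
\begin{equation}\label{bstar}
\ln a_*-\frac2{3a_*}=\ln(1+s_0)+\frac{1-\alpha s_0}2,\qquad
\beta_*=\frac1{a_*}+\frac1{3a_*^2}.
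\end{equation}
For $\alpha>\alpha_t$, set
\begin{align}
\beta_1&=7a_\chi-1+\frac{9a_\chi}{\ln[(1+a_\chi)/(4a_\chi)]-1},\label{b1}\\
\beta_2&=2\max_{A>A_\chi}
\frac{F_0(A_\chi)+F_0'(A_\chi)(A-A_\chi)-F_0(A)}{(A-A_\chi)^2}.\label{b2}
\end{align}

\medskip\noindent
{\bf Theorem 1.} {\it Let $0<\alpha<2$, $\beta>0$ and $\mu\ge0$.

(a) Every local minimum of $V$ with $A>0$ and $A\ge3\mu/2$ is in Phase II.

(b) There is a unique $\mu_c\ge0$ such that every global minimum has
$\sigma\ne0$ for $\mu<\mu_c$ and $\sigma=0$ for $\mu>\mu_c$. It vanishes if and
only if $\beta\le\beta_*$. For $\beta<\beta_*$ the vacuum at $\mu=0$ is Phase II
and breaks Lorentz symmetry spontaneously. Always $\beta_*<\alpha$.

(c) There is a threshold $\beta_3(\alpha)\ge\beta_*$, infinite exactly when
$\alpha\le\alpha_1$, with the following property. As $\mu$ increases, the
sequence of phases is {\rm I$\,\to\,$II} for $\beta_*<\beta<\beta_3$ and
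{\rm I$\,\to\,$S$\,\to\,$II} for $\beta>\beta_3$. The minimum moves continuously
inside each phase. The step {\rm S$\,\to\,$II} is a jump if and only if
$\beta<6$.

(d) The transition at $\mu_c>0$ is continuous, meaning that the minimizing
$(s,A)$ is unique there, if and only if $\alpha>\alpha_t$, $\beta\ge\beta_1$ and
$\beta>\beta_2$. Otherwise it is of first order.

(e) If $\alpha\le2/5$, then for every $\beta>\beta_*$ there is exactly one
transition. It is of first order, and Phase I has no Fermi sea: $A<|\sigma|$.}

\medskip
We first prove (a). We then minimize over $s$, which leaves a function of $A$
alone, and read off the rest from its shape.

\medskip\noindent
{\it Step 1: the two condensates exclude each other.}
At a local minimum with $A>0$ outside the saturated region,
\begin{equation}\label{stab}
\beta\Big(1-\frac\mu A\Big)=2G_a,\qquad \beta\ge2G_a+4aG_{aa}.
\end{equation}
Suppose $A\ge3\mu/2$. Then $6G_a\ge\beta>0$, and Eq.\ \eqref{Ga} forces
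$v>y/2$. Using $a(1-v^2)=s$ and $a(1-y)\le s$, we find
\[
aG_{aa}-G_a=\tfrac12y+2sv-\tfrac12ay^2(1-y)
\ge\tfrac12y+s\big(2v-\tfrac12y^2\big)>0 .
\]
Equation \eqref{stab} now gives $\beta>6G_a$, a contradiction. The minimum is
therefore saturated. There $G_s<0$, so $s=0$ and $A\ge1$. This proves (a).

\medskip\noindent
{\it Step 2: the scalar condensate at fixed $A$.}
For $s\ge a$, Eq.\ \eqref{Gss} gives $G_{ss}<0$. For $\max(0,a-1)<s<a$ it can be
written as
\begin{equation}\label{D}
G_{ss}=y+\ln\frac{(1+v)^2ay}{1+ay},
\end{equation}
which strictly decreases with $s$. Thus, outside the saturated region, $G_s$
either decreases in $s$ or first increases and then decreases. So $V$ has at
most one local minimum $s_+(a)>0$ at fixed $a$, and $G_{ss}<0$ there. It lies
below the value at $s=0$ exactly when $M(a)>\alpha/2$.

We claim that $M$ strictly decreases. For $a\le1$, Eq.\ \eqref{D} tends to
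$1+\ln[4a/(1+a)]$ as $s\to0$. If $a\le a_t$, then $G$ is therefore strictly
concave in $s$, and $M=1-3a/2$, a value not attained at any $s>0$.

If $a>a_t$, then $R/s$ is positive for large $s$ and tends to zero. Near $s=0$
it is increasing ($a<1$) or negative ($a\ge1$). The supremum is thus attained at
some $s_*>0$, where $G_s=R/s_*=M>0$. We show that
\begin{equation}\label{Ra}
R_a(s_*,a)<0 .
\end{equation}
For $a<1$, subtract Eq.\ \eqref{G} at $s=0$ from Eq.\ \eqref{G} at $s_*$. Since
$g_s=y$ at $u=1$, this gives
\[
aR_a=R-\int_0^{s_*}y\,ds=\int_0^{s_*}\!ds\int_0^1\!du\,(z-y)<0 .
\]
For $a\ge1$, Eqs.\ \eqref{z} and \eqref{F0} give
\[
G_a(s_*,a)=-M+\tfrac12\int_0^1z^2du<\frac1{4a}
<\frac1{2a}+\frac1{6a^2}=G_a(0,a).
\]
By Eq.\ \eqref{Ra}, $M$ takes larger values immediately to the left of every
$a>a_t$. It is also continuous, because $R/s$ extends continuously to
$s\in[0,\infty]$. This proves the claim.

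Finally $M(0)=1$ and $M\le2/(3\sqrt a)$. So $\sigma=0$ always if $\alpha\ge2$,
and $a_\chi$ exists and is unique if $\alpha<2$. The minimizing $s$ is $s_+(a)$
for $a<a_\chi$ and zero for $a>a_\chi$. Define
\[
H(A)=\frac\beta2A^2+\min_s\Big[\frac\alpha2s-G(s,A^2)\Big].
\]
The global minima of $V$ are given by those of $H(A)-\beta\mu A$. If
$\alpha\ge\alpha_t$, then $s_+\to0$ at $a_\chi$ and $H$ is differentiable there.
If $\alpha<\alpha_t$, the two branches cross with different slopes, by
Eq.\ \eqref{Ra}. Then $H$ has a concave kink, and $A_\chi$ is never a minimizer.

\medskip\noindent
{\it Step 3: the shape of $H$.}
For $A>A_\chi$, Eq.\ \eqref{F0} gives
\begin{equation}\label{H0}
H''=\beta+1-7a\quad(A<1),\qquad H''=\beta+a^{-1}+a^{-2}\quad(A>1).
\end{equation}
For $A<A_\chi$, put $D=-G_{ss}>0$ and $p=4v-y^2$. The gap equation
$G_s=\alpha/2$ gives $\tau\equiv-ds_+/da=p/(2D)$, and
\begin{align}\label{H2}
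H''&=\beta-2G_a-4aG_{aa}-4aG_{sa}^2/D\nonumber\\
&=\beta+y(1-ay^2)-ap\,(2+p/D).
\end{align}
Where $p\le0$ we have $v\le y^2/4$. Expanding the logarithms in
Eq.\ \eqref{Gss},
\[
D\ge\frac{y^2}2+\frac{y^3}3-2v-\frac{2v^3}{3(1-v^2)}>-\frac p2 .
\]
Hence $H''>0$ there. Where $p\ge0$, denote $d/da$ along the branch by a dot:
\[
\dot y=\frac{y^2(\tau+1-y)}{1+ay^2},\qquad
\dot v=\frac{\tau+1-v^2}{2av}.
\]
From $\tau\ge0$, $v^2\le y<1$ and $ay^2<1$ we get $0<\dot y\le\dot v$ and
$\dot y\le2a\dot v$. Thus $\dot p\ge2\dot v>0$, so $p$ stays positive once it
reaches zero. Also $\dot D<0$, by Eq.\ \eqref{D}. Consequently
\[
\frac{H''}a=\frac{\beta+y}a-y^3-2p-\frac{p^2}D
\]
has a derivative smaller than $\dot y/a-2\dot p\le-2\dot v<0$. On $[0,A_\chi)$,
therefore, $H''$ starts positive and changes sign at most once.

\medskip\noindent
{\it Step 4: the global minimum.}
Let $A_1$ and $A_2$ be minimizers at $\mu_1<\mu_2$. Adding the two minimum
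conditions gives $A_1\le A_2$. Moreover the minimizers tend to infinity with
$\mu$. With Step 2 this proves that $\mu_c$ exists and is unique. Its value is
\begin{equation}\label{muc}
\beta\mu_c=\max\Big\{0,\ \sup_{A<A_\chi}\,\inf_{A'\ge A_\chi}
\frac{H(A')-H(A)}{A'-A}\Big\}.
\end{equation}

At $\mu=0$, part (a) leaves two candidates. One has $A=0$ and $s=s_0$. The other
has $s=0$ and $\beta=1/a+1/(3a^2)$ with $a\ge1$. Their energies are
\[
V_{\rm I}=\frac{1+\alpha s_0}4-\frac12\ln(1+s_0),\qquad
V_{\rm II}=\frac12+\frac1{3a}-\frac12\ln a .
\]
They are equal at $a=a_*$, and $a_*>1$ because $V_{\rm I}<1/4$. So Phase II is
lower exactly when $\beta<\beta_*$. For $\beta>\beta_*$ the only minimizer is
$A=0$, and $\mu_c>0$ by continuity. Next, $g|_{s=0}<\ln(u+a)$ implies
$G(0,a)<G(a,0)$. At $\beta=\beta_*$ the state $(s,a)=(0,a_*)$ is a global
minimum, so comparing it with $(a_*,0)$ gives $\beta_*<\alpha$. This proves (b).

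By Step 3, each phase contains at most one convex arc of $H$, and that arc is
strictly convex. The minimum therefore moves continuously within a phase and
visits the phases in the order I, S, II. If $A$ is a minimizer at
$(\beta,\mu)$, it remains one at any $\beta'>\beta$ with
$\beta'(A-\mu')=\beta(A-\mu)$. Indeed $\mu'\ge0$, and the potential changes only
by a constant and a positive square centered at $A$. So Phase S, once present,
persists as $\beta$ grows, which defines $\beta_3$.

Phase S is impossible if $A_\chi\ge1$, that is, if $\alpha\le\alpha_1$. If
$A_\chi<1$, any $A\in(A_\chi,1)$ is a minimizer for large $\beta$ and a suitable
$\mu$, since $H-\beta A^2/2$ is smooth near $A$ and falls only logarithmically
at infinity. By Eq.\ \eqref{H0}, $H$ is concave just below $A=1$ if $\beta<6$,
and strictly convex beyond $A_\chi$ if $\beta\ge6$. This proves (c).

A unique minimizer at $\mu_c>0$ is the limit of minimizers from both sides, so
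it equals $A_\chi$. The transition is thus continuous exactly when $H$ has a
tangent at $A_\chi$ lying strictly below it elsewhere. The kink excludes
$\alpha<\alpha_t$. For $\alpha\ge\alpha_t$ we have $y,v\to1$ and $p\to3$ as
$A\uparrow A_\chi$. Then Eq.\ \eqref{H2} tends to $-\infty$ if
$\alpha=\alpha_t$, and to $\beta-\beta_1$ if $\alpha>\alpha_t$. By Step 3, the
tangent condition on the left is therefore $\beta\ge\beta_1$. On the right it is
$\beta>\beta_2$. The maximum in Eq.\ \eqref{b2} is attained, because the
quotient has a negative limit at $A_\chi$ and tends to zero from above at
infinity. This proves (d).

\medskip\noindent
{\it Step 5: strong scalar attraction.}
At $(s,a)=(3/2,1)$ we have $y=1/2$, and Eq.\ \eqref{G} gives
$M(1)\ge\frac12-\frac5{12}\ln2>0.21$. Hence $\alpha\le2/5$ implies
$\alpha<\alpha_1$, and (c) and (d) give a single first-order transition.

Since $s_+(0)>0$, it remains to exclude $s_+(a)=a$. Such a point would have
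$G_s(a,a)=\alpha/2\le1/5$ and $R(a,a)\ge aG_s(a,a)$. On the line $s=a$,
Eq.\ \eqref{z} reads $u=az^2/(1-z)$, so $z$ decreases and $az$ increases with
$a$. Equation \eqref{Gs} gives $G_s(1,1)>0.46$. This excludes $a\le1$, and shows
that $aG_s(a,a)>0.46$ for $a\ge1$. On the other hand, $G_a\le-1/[2(1+s)]$ when
$a\le s$, and $G(a,0)\le\frac12\ln(a+\frac23)$ by concavity of the logarithm.
For $a\ge1$ these bounds yield
\[
R(a,a)\le\frac1{3a}+\frac1{6a}-\frac a{2(1+a)}\le\frac14 ,
\]
a contradiction. This completes the proof of Theorem 1.

\medskip
Part (e) covers the SM4 choice $\alpha=1/\pi$ for every vector coupling. In that
regime Phase I is parametrized by $y$ through two equations linear in $s$ and
$a$,
\[
s=(1-y)\Big(a+\frac1y\Big),\qquad
\frac\alpha2=1+s\ln(1-y)+a\Big(y-\frac{y^2}2\Big).
\]
In both phases $\mu=A-\nu/\beta$ and $V=\nu^2/(2\beta)+W$, where
\begin{align}
\nu_{\rm I}&=-A\Big(y+\frac{ay^3}3\Big),&
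W_{\rm I}&=\frac{1+\alpha s}4+\frac{\ln y}2
+\frac a4\Big(y+y^2+\frac{ay^3}3\Big),\nonumber\\
\nu_{\rm II}&=\frac1A+\frac1{3A^3},&
W_{\rm II}&=-\ln A+\frac1{6A^2}.\label{branches}
\end{align}
Equating $\mu$ and $V$ on the two branches fixes $\mu_c$.

These formulas can be evaluated by hand. For $\alpha=1/\pi$ the vacuum quark
mass is $\sigma_0\approx1.58\Lambda$, and Lorentz symmetry breaks without a
trigger when $m_v<0.867\,m_s$. At the LRR point $m_v=m_s$ one finds
$\mu_c\approx0.264\Lambda\approx0.167\sigma_0$, within their bracket
$(0,0.2\sigma_0)$. There $A$ jumps from $0.14\Lambda$ to $1.98\Lambda$.

\section{The Goldstone gauge boson}

Does the new phase contain a light vector particle? The argument in this section
does not depend on the shape of the cutoff, and we restore ordinary units.

The spatial part of the vector interaction \eqref{Lint} adds $j_k^2/(2Nm_v^2)$
to the energy, where $j_k=\bar t'\gamma^kt'$ is Hermitian. The real Euclidean
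field $A_k$ of Eq.\ \eqref{U} therefore couples to $ij_k$. Jenkins\cite{J}
noted the related fact that this interaction corresponds to a massive photon
with imaginary charge.

Work at zero three-momentum and Euclidean frequency $q$. Let $\Pi(q^2)$ be the
quark loop with two insertions of $j_k$, per color. Allow a bare kinetic
coefficient $Z$ for $A_\mu$, as LRR do. The inverse propagator of $A_k$ and the
full correlator of $j_k$ are then
\begin{equation}\label{chi}
\Gamma=m_v^2+Zq^2+\Pi,\qquad \chi=\Pi-\frac{\Pi^2}{\Gamma}.
\end{equation}
For an $O(4)$-invariant regulator the quark term of $U$ depends on $A_\mu$ only
through $A^2$. The gap equation for $A_0$ then fixes the curvature along $A_k$,
\begin{equation}\label{ward}
\Gamma(0)=m_v^2\,\mu/A .
\end{equation}
This identity is due to LRR, who identified the nearby zero of $\Gamma$ with the
Goldstone gauge boson.

\medskip\noindent
{\bf Theorem 2.} {\it Let $\mu,A>0$. Suppose that $\Gamma$ obeys
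Eq.\ \eqref{ward}, is real and analytic on $-m_V^2\le q^2\le0$, and vanishes on
this interval only at $q^2=-m_V^2$. Then $\chi$ has no positive-norm pole there.
If the zero is simple and $Zm_V^2\ne m_v^2$, it is a pole with negative
residue.}

\medskip
Indeed $\Gamma(0)>0$, so $\Gamma>0$ on $(-m_V^2,0]$. Hence $\chi\le\Pi$ on that
interval, and $\chi$ is bounded above. A state of positive norm would instead
contribute $r/(q^2+m_V^2)$ with $r>0$, which tends to $+\infty$. At a simple
zero $\Gamma'>0$, and Eq.\ \eqref{chi} gives
\[
r=-\frac{(m_v^2-Zm_V^2)^2}{\Gamma'(-m_V^2)}<0 .
\]
This proves the theorem.

In the derivative expansion of LRR, $\Gamma=(Z-f)q^2+m_v^2\mu/A$. Their
stability condition $f<Z$ gives a real mass, but the mode is then a ghost. If
$f>Z$, the zero lies at $q^2>0$ and the mode grows exponentially in time. In
neither case is it a particle that could enhance the dilepton yield.

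The same sign appears in a sum rule. With $n=m_v^2(A-\mu)$ the density per
color, Eqs.\ \eqref{chi} and \eqref{ward} give $\chi(0)=-n/\mu$. For $n>0$, a
pole saturating this sum rule has negative weight, unlike the pion in the chiral
analogue.

\section{Discussion}

Theorem 1 establishes the competition proposed in Ref.\ \refcite{X} and gives
its outcome for all couplings. It also shows what supports the strongly
Lorentz-violating state: by part (a), an enhancement $A\ge3\mu/2$ requires
$A\ge\Lambda$. Langfeld and Rho\cite{LR} had observed that the cutoff stops the
growth of $A$ and produces a density below the quark threshold.
Equation \eqref{branches} shows that this density is negative, and that the
density in Phase II falls as $\mu$ rises. Neither can happen in a true grand
canonical ensemble. Both trace to a cutoff which is not invariant under
constant shifts of $A_\mu$.

It is therefore worth asking what survives with a gauge-invariant regulator,
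such as Pauli--Villars with $A$ below the regulator masses. Then $G$ is a
function of $s$ plus the free Fermi pressure, and only the $v$-dependent terms
remain in Eqs.\ \eqref{Ga} and \eqref{Gaa}. They give $aG_{aa}-G_a=2sv\ge0$.
By Eq.\ \eqref{stab}, every local minimum satisfies
\begin{equation}\label{bound}
A\le\tfrac32\mu ,
\end{equation}
whatever the scalar potential is.

Let $B>0$ be the vacuum energy density per color needed to set $\sigma=0$.
Without vector attraction, the restored state drops below the vacuum at
$\mu_0=(12\pi^2B)^{1/4}$. With it, put $\eta=1-\mu/A\le1/3$. The gap equation
$m_v^2(A-\mu)=A^3/(3\pi^2)$ shows that the restored state has
\[
\frac{U-U_{\rm vac}}N=B-\frac{\mu^4}{12\pi^2}\,\frac{1-2\eta}{(1-\eta)^4}.
\]
The last factor increases on $[0,1/3]$ and reaches $27/16$. A locally stable
restored state can thus lie below the vacuum only if
\begin{equation}
\mu\ge(16/27)^{1/4}\mu_0\approx0.877\,\mu_0 .
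\end{equation}
The constant is sharp, being approached as $\eta\to1/3$. With such a regulator,
vector attraction lowers this threshold by at most about 12\%, and the regime
$\mu\ll A$ of induced symmetry breaking does not exist.

All these results hold at leading order in $1/N$, at zero temperature and zero
current mass, and for homogeneous scalar and vector backgrounds. Inhomogeneous
and diquark condensates are not covered.

\end{document}
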